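\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\Gred}{\overline{G}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\HS}{HS}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\id}{id}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Gauge groups and injective von Neumann algebras]{Gauge groups of $E_0$-semigroups and injective von Neumann algebras}
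\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The unitary group of a von Neumann algebra $M$ with separable predual is shown to be the gauge group, modulo scalars, of an E$_0$-semigroup of $B(\cH)$ if and only if $M$ is injective. The semigroup can then be chosen of type II$_0$. Necessity follows from a rigidity theorem for E$_0$-semigroups of all types: an action by gauge cocycles of a Polish group with a certain fragmentation property always factors through the unitary group of an injective algebra. In particular $O(\ell^2)$, $PU(\ell^2)$ and the group of measure preserving transformations of $[0,1]$ are not gauge groups modulo scalars, although they are closed subgroups of a unitary group. Sufficiency follows from a construction which also realizes, in type II$_0$, every closed subgroup of $S_\infty$ and, more generally, every isometry group of a locally compact separable metric space.
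\end{abstract}
\maketitle

\section{Introduction}

Let $\cH$ be a separable Hilbert space. Continuous one-parameter semigroups of unital normal $*$-endomorphisms of $B(\cH)$ are known as E$_0$-semigroups. Arveson showed that their cocycle conjugacy classes correspond to the isomorphism classes of product systems of Hilbert spaces, and we refer to his book \cite{arv-book} for the general theory. The semigroups of type I are classified by their index. By the work of Powers and Tsirelson \cite{powers-typeII, powers-CPflows, tsirelson-noniso}, the remaining types are much richer. This is already so for type II$_0$, in which there is exactly one unit up to scalars.

One of the few invariants defined for every E$_0$-semigroup $\alpha$ is its gauge group $G(\alpha)$, the Polish group of local unitary cocycles. The scalar cocycles form a central copy of $\R$, and we call $\Gred(\alpha)=G(\alpha)/\R$ the \emph{reduced gauge group}. In type I$_n$ it is the group of motions of an $n$-dimensional complex Hilbert space \cite{arv-analogues}. Alevras, Powers and Price \cite{APP} described the local cocycles of the semigroups of type II$_0$ induced by a single boundary weight. Jankowski and Markiewicz \cite{JM} found examples of type II$_0$ whose reduced gauge group is $\R\times (U_\rho/\mathbb{T})$, where $U_\rho$ is the unitary group of the centralizer of a state $\rho$ on $M_n(\C)$. In type II$_1$, Markiewicz and Powers \cite{MP} and Tsirelson \cite{tsirelson-auto} showed that the action of the gauge group on the units can be less transitive than in type I.

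These computations raise the question of which groups can occur. In type II$_0$ the reduced gauge group is isomorphic to a closed subgroup of the unitary group of a separable Hilbert space, and we know of no other restriction in the literature. One might therefore expect every such subgroup to occur. We show that this is false, and that for unitary groups of von Neumann algebras the dividing line is injectivity. Our main result is the following (Theorem~\ref{main}).

\medskip
\noindent\emph{Let $M$ be a von Neumann algebra with separable predual. Then $U(M)$, with the strong operator topology, is the reduced gauge group of an E$_0$-semigroup if and only if $M$ is injective. In that case the semigroup can be chosen of type II$_0$.}
\medskip

The obstruction is not amenability of the group as such, since our construction realizes every countable discrete group as well. It comes from the fact that groups such as $U(M)$, for $M$ diffuse, can act on a product system only at finitely many instants of any bounded time interval. We do not obtain a description of all gauge groups, but we settle the question for two large classes of Polish groups, which are described below.

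The paper is organized as follows. Section 2 contains background on product systems and injective algebras. In Section 3 we consider a subsystem $F$ of a product system $E$ whose random set, in the sense of Liebscher \cite{liebscher}, is finite. We prove that the automorphisms of $E$ which fix $F$ pointwise form the unitary group of an injective von Neumann algebra.

In Section 4 we introduce the class of \emph{fragmented} Polish groups. It contains the unitary groups of von Neumann algebras without finite-dimensional summands, the groups $O(\ell^2)$, $PU(\ell^2)$ and $\Aut([0,1],\lambda)$, the full groups of ergodic theory, and the automorphism group of the hyperfinite II$_1$ factor. We show that every action of a fragmented group on a product system, of any type, fixes a subsystem with finite random set. Hence a fragmented reduced gauge group is the unitary group of an injective algebra.

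In Section 5 we enlarge a product system by attaching infinite tensor products at isolated instants, and we compute the automorphisms of the resulting system. In Section 6 we iterate this construction. We obtain E$_0$-semigroups of type II$_0$ with gauge group $\R\times G\times U(M)$, where $M$ is any injective algebra and $G$ is the isometry group of any locally compact separable metric space. The main result follows.

Several of our tools have precedents. The projections attached to a subsystem and the group of cyclic rotations are taken from \cite{liebscher}. The vectors which leave a subsystem at only one instant underlie the cluster construction of Bhat, Lindsay and Mukherjee \cite{BLM}. The estimate in Section 4 was suggested by Solecki's description \cite{solecki} of the representations of the group of measurable circle-valued functions, although we do not use that description. Infinite tensor products and sequences of instants with an accumulation point were used to build examples of type II in \cite{powers-typeII, MP, tsirelson-auto}, and direct integrals of Hilbert spaces over random sets appear in \cite{liebscher}.

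\section{Preliminaries}

Hilbert spaces are separable, and inner products are linear in the second variable. Von Neumann algebras have separable preduals, and the zero algebra is allowed. Unitary groups carry the strong operator topology. Representations of groups are unitary and strongly continuous, and isomorphisms of topological groups are homeomorphisms. We often use the fact that the projection of a vector onto the invariant vectors of a representation lies in the closed convex hull of its orbit.

We also use some standard facts on Polish groups \cite{kechris}. A Borel homomorphism between Polish groups is continuous, a continuous bijective homomorphism is an isomorphism, and a subgroup which is Polish in the relative topology is closed.

\subsection{Product systems and gauge groups}

\begin{defn}
A \emph{product system} $E$ is a measurable field $(E_t)_{t>0}$ of nonzero Hilbert spaces with a measurable associative family of unitaries $E_s\otimes E_t\to E_{s+t}$. We treat these unitaries as identifications, and we put $E_0=\C$. An \emph{automorphism} of $E$ is a measurable family of unitaries $\theta_t\in U(E_t)$ with $\theta_{s+t}=\theta_s\otimes\theta_t$. A \emph{normalized unit} is a measurable family of unit vectors $\Omega_t\in E_t$ with $\Omega_{s+t}=\Omega_s\otimes\Omega_t$. We say that $E$ is of \emph{type II$_0$} if $\dim E_t>1$ for all $t>0$ and $E$ has a normalized unit which is unique up to a factor $e^{irt}$, $r\in\R$.
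\end{defn}

We omit the subscripts of $\theta$ and $\Omega$ when they are clear from the context.

Let $\alpha$ be an E$_0$-semigroup of $B(\cH)$. Its \emph{gauge group} $G(\alpha)$ consists of the strongly continuous families of unitaries $W_t\in\alpha_t(B(\cH))'$ with $W_{s+t}=W_s\alpha_s(W_t)$. It is a Polish group under pointwise multiplication and strong convergence uniformly on compact sets. The product system of $\alpha$ has fibers
$$
E_t=\{X\in B(\cH):\alpha_t(A)X=XA\text{ for all }A\in B(\cH)\}.
$$

\begin{thm}[Arveson \cite{arv-book}]\label{arveson}
Every product system is isomorphic to the product system of an E$_0$-semigroup. If $E$ is the product system of $\alpha$, then the formula $\theta_t(X)=W_tX$ identifies $G(\alpha)$ with $\Aut(E)$.
\end{thm}

We give $\Aut(E)$ the topology of $G(\alpha)$, so that $\Gred(\alpha)=\Aut(E)/\R$, where $r\in\R$ acts on $E_t$ by $e^{irt}$. The maps $\theta\mapsto\theta_t$ are continuous. Those with $t$ rational separate points, and hence they generate the Borel structure. Consequently, a homomorphism $g\mapsto(g_t)_{t>0}$ from a Polish group into $\Aut(E)$ is continuous as soon as each map $g\mapsto g_t$ is continuous.

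For fixed $t$, define the \emph{rotations} of $E_t$ by
$$
\tau_s(\xi\otimes\eta)=\eta\otimes\xi,\qquad \xi\in E_{t-s},\ \eta\in E_s,\quad 0\le s<t.
$$
By associativity, $s\mapsto\tau_s$ is a homomorphism from $\R/t\Z$ to $U(E_t)$. It is measurable, hence continuous. Every automorphism commutes with the rotations.

\subsection{Subsystems}

A \emph{subsystem} $F$ of $E$ is a family of nonzero closed subspaces $F_t\subseteq E_t$ with $F_{s+t}=F_s\otimes F_t$. For an interval $I\subseteq[0,t]$ with endpoints $r<s$, let $P_I$ be the projection of $E_t$ onto $E_r\otimes F_{s-r}\otimes E_{t-s}$, and let $Q_I=1-P_I$. These projections commute with one another, and $P_{I\cup J}=P_IP_J$ for adjacent intervals. We write $\Aut_F(E)$ for the closed subgroup of automorphisms which are the identity on every $F_t$.

The next lemma is essentially contained in \cite{liebscher}. We include the short proof.

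\begin{lem}\label{continuity}
Let $F$ be a subsystem of $E$ and let $t>0$.
\begin{enumerate}[(i)]
\item The algebras $B(E_\varepsilon)\otimes1\subseteq B(E_t)$, $0<\varepsilon<t$, intersect in $\C1$.
\item For every $\xi\in E_t$ we have $\sup_{|I|\le\varepsilon}\|Q_I\xi\|\to0$ as $\varepsilon\to0$.
\item $F$ is a measurable subfield of $E$. A family of unitaries $\theta_s\in U(E_s)$ which satisfies $\theta_{r+s}=\theta_r\otimes\theta_s$ and is the identity on $F$ is automatically measurable.
\end{enumerate}
\end{lem}

\begin{proof}
If $a$ lies in the intersection and $0<s<t/2$, then $\tau_s^*a\tau_s$ acts on the last tensor factor $E_s$, so it commutes with $B(E_{t/2})\otimes1$. Letting $s\to0$, we see that $a$ is central in $B(E_{t/2})\otimes 1$. This proves (i).

As $\varepsilon\downarrow0$, the projections $P_{[0,\varepsilon]}$ increase to a nonzero projection in the intersection, that is, to $1$. Now (ii) follows because $P_{[s,s+\varepsilon]}=\tau_sP_{[0,\varepsilon]}\tau_s^*$ and the rotations of $\xi$ form a compact set.

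Let $\xi_s,\eta_s,e_s$ be measurable sections with $\|e_s\|=1$. For $s<t$, the matrix coefficient at $\xi_s,\eta_s$ of the projection onto $F_s$ equals $(\xi_s\otimes e_{t-s},P_{[0,s]}(\eta_s\otimes e_{t-s}))$. This is measurable in $s$, because $s\mapsto P_{[0,s]}$ is monotone. We may therefore choose $e_s\in F_s$, and then $(\xi_s,\theta_s\eta_s)=(\xi_s\otimes e_{t-s},\theta_t(\eta_s\otimes e_{t-s}))$ is also measurable.
\end{proof}

\begin{remark}\label{splitting}
The automorphisms which act by a scalar on every $F_t$ form a closed subgroup of $\Aut(E)$. These scalars are measurable and multiplicative in $t$, so that subgroup is isomorphic to $\R\times\Aut_F(E)$. Hence the quotient map identifies $\Aut_F(E)$ with a closed subgroup of $\Aut(E)/\R$.

When $F=\C\Omega$ for a normalized unit $\Omega$, we write $\Aut_\Omega(E)$. If $E$ is the product system of $\alpha$ and has type II$_0$, then every automorphism preserves $\C\Omega$. Thus $G(\alpha)\simeq\R\times\Aut_\Omega(E)$ and $\Gred(\alpha)\simeq\Aut_\Omega(E)$. The latter group is denoted by $G_{flow}(\alpha)$ in \cite{JM}.
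\end{remark}

\subsection{Injective von Neumann algebras}

A von Neumann algebra $M\subseteq B(K)$ is \emph{injective} if there is a projection of norm one from $B(K)$ onto $M$. This property does not depend on the representation, and it passes to the commutant. A topological group is \emph{amenable} if each of its continuous actions on a nonempty compact space has an invariant probability measure. Continuous homomorphic images of amenable groups are amenable.

\begin{thm}[de la Harpe \cite{harpe}]\label{harpe}
$M$ is injective if and only if $U(M)$ is amenable.
\end{thm}

The following combines Connes' theorem that injective algebras are approximately finite dimensional (\cite{connes}; see \cite[Chapter XVI]{takesaki} for general algebras) with the theorem of Elliott and Woods \cite{EW}.

\begin{thm}\label{EW}
A properly infinite injective von Neumann algebra is generated by an increasing sequence of unital subfactors of types I$_2$, I$_4$, I$_8,\dots$.
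\end{thm}

\section{Subsystems of finite defect}

Let $F$ be a subsystem of $E$. For a finite partition $\cP$ of $[0,t]$ into intervals, put
$$
N_\cP=\sum_{I\in\cP}Q_I .
$$
We regard the abelian von Neumann algebra generated by the $Q_I$ as an algebra of measurable functions. The functions $N_\cP$ increase under refinement. Let $N_t$ be their essential supremum, which takes values in $\{0,1,\dots,\infty\}$. We write $\{N_t=n\}$ for the corresponding spectral subspace of $E_t$. Clearly
$$
N_{s+t}=N_s\otimes1+1\otimes N_t,\qquad \{N_t=0\}=F_t .
$$

\begin{defn}
The subsystem $F$ has \emph{finite defect} if $\{N_t=\infty\}=0$ for all $t>0$. We put $D_t=\{N_t=1\}$.
\end{defn}

In the language of \cite{liebscher}, $N_t$ is the cardinality of the random set associated with $F$. Its additivity gives
\begin{equation}\label{leibniz}
D_{s+t}=(D_s\otimes F_t)\oplus(F_s\otimes D_t).
\end{equation}

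\begin{thm}\label{defect}
Suppose that $F$ has finite defect in $E$. Then there is an injective von Neumann algebra $\cR\subseteq B(D_1)$ such that $\theta\mapsto\theta_1|_{D_1}$ is an isomorphism from $\Aut_F(E)$ onto $U(\cR)$.
\end{thm}

\begin{proof}
For an interval $I\subseteq[0,1]$ with endpoints $r<s$, let $D(I)=F_r\otimes D_{s-r}\otimes F_{1-s}$. By \eqref{leibniz}, we have $D_1=\bigoplus_{I\in\cP}D(I)$ for every partition $\cP$ of $[0,1]$. Define
$$
\cA_\cP=\bigoplus_{I\in\cP}1\otimes B(D_{|I|})\otimes1\subseteq B(D_1),\qquad \cA=\bigcap_\cP\cA_\cP .
$$
The algebras $\cA_\cP$ decrease under refinement. Each of them is a finite direct sum of type I factors, so it is the range of a norm one projection on $B(D_1)$. A cluster point of these projections, in the topology of pointwise weak$^*$ convergence, is a norm one projection onto $\cA$.

The rotations commute with $N_1$, so they act on $D_1$. If $1-s$ is a division point of $\cP$, then $\tau_s$ carries $\cA_\cP$ to the algebra of the rotated partition. Since such partitions are cofinal, $\tau_s$ normalizes $\cA$. Let $\cR$ be the algebra of elements of $\cA$ which commute with all rotations. The map $a\mapsto\int_0^1\tau_sa\tau_s^*\,ds$ is a norm one projection from $\cA$ onto $\cR$, so $\cR$ is injective.

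Each $\theta\in\Aut_F(E)$ commutes with all the $Q_I$, and therefore it preserves every $D_t$. The restriction of $\theta_1$ to $D_1$ lies in every $\cA_\cP$ and commutes with the rotations. We thus have a continuous homomorphism from $\Aut_F(E)$ to $U(\cR)$, and it remains to show that it is bijective.

For a partition $\cP$ of $[0,t]$, let
$$
E_\cP=\bigotimes_{I\in\cP}(F_{|I|}\oplus D_{|I|})\subseteq E_t .
$$
This is the subspace $\{N_\cP=N_t\}$. These subspaces increase under refinement, and their union is dense because $N_t$ is finite. If $\theta\in\Aut_F(E)$ is the identity on $D_1$, then by \eqref{leibniz} it is the identity on every $D_t$, and hence on every $E_\cP$. This proves injectivity.

Now let $a\in U(\cR)$. For each interval $I\subseteq[0,1]$, the restriction of $a$ to $D(I)$ has the form $1\otimes a_I\otimes1$ with $a_I\in U(D_{|I|})$. If $|I|=|J|$, then the rotation taking $I$ to $J$ maps $D(I)$ onto $D(J)$ and only rearranges the outer factors. Hence $a_I$ depends only on $t=|I|$, and we denote it by $a_t$. With respect to \eqref{leibniz},
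\begin{equation}\label{additive}
a_{s+t}=(a_s\otimes1)\oplus(1\otimes a_t)
\end{equation}
for $s+t\le1$. For $t>1$ we define $a_t$ by iterating \eqref{additive} over a partition into intervals of length at most $1$. Passing to common refinements shows that this is unambiguous and that \eqref{additive} holds for all $s,t$.

By \eqref{additive}, the unitaries $\bigotimes_{I\in\cP}(1\oplus a_{|I|})$ of the spaces $E_\cP$ are compatible with refinement. They therefore extend to a unitary $\theta_t$ of $E_t$, and $\theta_{s+t}=\theta_s\otimes\theta_t$. By Lemma~\ref{continuity}(iii), $\theta$ belongs to $\Aut_F(E)$, and its restriction to $D_1$ is $a$.
\end{proof}

\section{Actions of fragmented groups}

Let $\lambda$ be Lebesgue measure on $[0,1]$. For a positive integer $q$, let $L_q$ be the group of measurable functions from $[0,1]$ to $\Z/q\Z$, modulo null sets, with the metric $\lambda(\{f\ne f'\})$. We write $\supp f=\{f\neq0\}$, and we denote by $L_q(A)$ the subgroup of functions supported in a measurable set $A$.

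\begin{defn}\label{fragmented}
Let $G$ be a Polish group, let $V$ be a neighborhood of the identity, and let $r$ be a positive integer. An element $g\in G$ is \emph{$(V,r)$-fragmented} if, for some $q$, there is a continuous homomorphism $h:L_q\to G$ such that $h(1)=g$ and
$$
h(f)\in V\quad\text{whenever}\quad\lambda(\supp f)\le1/r .
$$
The group $G$ is \emph{fragmented} if for every $V$ there is an $r$ such that the $(V,r)$-fragmented elements are dense in $G$.
\end{defn}

\begin{prop}\label{examples}
The following Polish groups are fragmented:
\begin{enumerate}[(i)]
\item $U(M)$, when $M$ has no nonzero finite-dimensional direct summand;
\item the orthogonal group $O(\ell^2)$ of the real Hilbert space, with the strong topology;
\item $\Aut([0,1],\lambda)$ with the weak topology, and the full group of a countable ergodic measure preserving equivalence relation on $[0,1]$ with the uniform topology;
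\item the group $L^0([0,1],\Gamma)$ of measurable maps into a finite group $\Gamma$;
\item $PU(\ell^2)$, and the automorphism group of the hyperfinite II$_1$ factor.
\end{enumerate}
\end{prop}

\begin{proof}
(i) We claim that the unitaries of finite order which commute with some diffuse abelian unital von Neumann subalgebra of $M$ are dense in $U(M)$. Unitaries of finite order are always norm dense. If $M$ is diffuse, then so is each of its maximal abelian subalgebras, and the claim follows. Suppose that $M=B(\ell^2)$. On finitely many basis vectors, a given unitary can be approximated by some $u_0\in U(n)$ of finite order, where $\C^n$ is spanned by the first $n$ basis vectors. Identify $\ell^2$ with $\C^n\otimes L^2[0,1]$ so that $\C^n$ becomes $\C^n\otimes1$, and take $u_0\otimes1$, which commutes with $1\otimes L^\infty[0,1]$. In general $M$ is the direct sum of a diffuse algebra and countably many copies of $B(\ell^2)$. We approximate on finitely many summands and use the identity on the others.

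Fix a faithful normal state $\varphi$. The sets $V=\{v:\varphi(|v-1|^2)<\varepsilon\}$ form a base at the identity. Let $u^q=1$, and suppose that $u$ commutes with a diffuse abelian unital subalgebra. Identify this subalgebra with $L^\infty[0,1]$ in such a way that $\varphi$ becomes $\lambda$, and put
$$
h(f)=\sum_{j\in\Z/q\Z}u^j\,1_{\{f=j\}} .
$$
Then $h$ is a homomorphism, $h(1)=u$, and $\varphi(|h(f)-1|^2)\le4\lambda(\supp f)$. Hence $u$ is $(V,r)$-fragmented for any $r>4/\varepsilon$.

(ii) The argument for $B(\ell^2)$ applies with $u_0\in O(n)$ and real $L^2$ spaces.

(iii) By Rokhlin's lemma, the transformations $S$ of finite order are dense. The $S$-invariant sets form a nonatomic measure algebra, so if $S^q=\id$ we may identify $L_q$ isometrically with the group of $S$-invariant functions into $\Z/q\Z$. The transformation $h(f):x\mapsto S^{f(x)}x$ moves a set of measure at most $\lambda(\supp f)$.

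(iv) Take $q=|\Gamma|$ and $h(f)(x)=g(x)^{f(x)}$.

(v) The property passes to the target of a continuous homomorphism with dense range. Since the inner automorphisms of the hyperfinite II$_1$ factor are dense, both cases follow from (i).
\end{proof}

\begin{lem}\label{nofinite}
Suppose that $G$ is fragmented or that $G=L_q(A)$. Then every finite-dimensional representation of $G$ is trivial. Moreover, for any representations of $G$ on $K_1$ and $K_2$, the spaces of invariant vectors satisfy $(K_1\otimes K_2)^G=K_1^G\otimes K_2^G$.
\end{lem}

\begin{proof}
The paths $s\mapsto f1_{[0,s]}$ show that $L_q(A)$ is connected. Its characters take only finitely many values, so they are trivial. Since $L_q(A)$ is abelian, its finite-dimensional representations are trivial. The same holds for a fragmented group, in which the images of the groups $L_q$ have dense union.

An invariant vector in $K_1\otimes K_2$ is a Hilbert--Schmidt intertwiner $X:\overline{K_2}\to K_1$. The eigenspaces of $X^*X$ and $XX^*$ for nonzero eigenvalues are finite-dimensional and invariant, so they consist of invariant vectors.
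\end{proof}

The following estimate says that a vector which is almost invariant under a neighborhood of the identity is essentially nontrivial in only boundedly many tensor factors. The bound does not depend on the number of factors.

\begin{prop}\label{estimate}
Let $G$ be a Polish group in which the $(V,r)$-fragmented elements are dense. Let $\sigma_i$ be a representation of $G$ on $K_i$ for $i=1,\dots,n$, and let $\sigma=\sigma_1\otimes\dots\otimes\sigma_n$ act on $K=K_1\otimes\dots\otimes K_n$. Let $Q_i$ be the projection onto $K_i\ominus K_i^G$, acting on the $i$th factor of $K$, and put $N=\sum_iQ_i$. Then for all $\xi\in K$,
$$
\|1_{[r,\infty)}(N)\,\xi\|\le2\sup_{g\in V}\|\sigma(g)\xi-\xi\| .
$$
\end{prop}

\begin{proof}
We regard each $\sigma_i$ as acting on $K$, and we denote the supremum by $\delta$. Since $N$ commutes with every $\sigma_i$, we may replace $\xi$ by $1_{[r,\infty)}(N)\xi$. We must then show that $\|\xi\|\le2\delta$.

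Let $g=h(1)$ be $(V,r)$-fragmented, with $h$ as in Definition~\ref{fragmented}. Let $p_i(A)$ be the projection onto the vectors fixed by $\sigma_i(h(L_q(A)))$. These projections commute, $p_i(A\cup A')=p_i(A)p_i(A')$, and $p_i(A)\to1$ strongly as $\lambda(A)\to0$. By Lemma~\ref{nofinite}, $p(A)=\prod_ip_i(A)$ is the projection onto the vectors fixed by $\sigma(h(L_q(A)))$. Hence
\begin{equation}\label{small}
(\xi,(1-p(A))\xi)\le\delta^2\qquad\text{if }\lambda(A)\le1/r .
\end{equation}

The increasing family $s\mapsto1-p_i([0,s])$ is strongly continuous and vanishes at $0$. It is therefore the distribution function of an observable $X_i$ with values in $[0,1]\cup\{\infty\}$, whose spectral measure has no atoms in $[0,1]$. The $X_i$ act on different tensor factors, and a product of nonatomic measures gives no mass to the diagonal. So, for their joint spectral measure, the finite values among $X_1,\dots,X_n$ are almost surely distinct. Their number is
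$$
Y=\sum_i\big(1-p_i([0,1])\big).
$$
This operator commutes with $N$, and $Y\le N$.

If $A$ is a finite union of intervals, then $1_A(X_i)\le1-p_i(A)$. Thus the spectral projection of the event that some $X_i$ lies in $A$ is dominated by $1-p(A)$. Divide $[0,1]$ into $rm$ equal intervals, and let $A$ be the union of $m$ of them, chosen uniformly at random. As $m\to\infty$, the probability that $A$ misses $d$ given distinct points tends to $(1-1/r)^d$. Averaging \eqref{small} over $A$ and using dominated convergence, we obtain
$$
\big(\xi,(1-(1-1/r)^Y)\xi\big)\le\delta^2 .
$$
Since $1-(1-1/r)^d\ge\frac12\min(1,d/r)$ for all integers $d\ge0$, it follows that
\begin{equation}\label{count}
(\xi,\min(1,Y/r)\xi)\le2\delta^2 .
\end{equation}

Now consider the representation $\pi=\bigoplus_i\sigma_i$ on $\bigoplus_iQ_iK$, which has no nonzero invariant vectors. The vector $\eta=(Q_iN^{-1/2}\xi)_{i=1}^n$ has norm $\|\xi\|$, and it does not depend on $g$. We have $|\sigma_i(g)-1|^2\le4(1-p_i([0,1]))$, so \eqref{count} gives
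$$
\|\pi(g)\eta-\eta\|^2\le4(\xi,YN^{-1}\xi)\le4(\xi,\min(1,Y/r)\xi)\le8\delta^2 .
$$
By density, $\|\pi(g)\eta-\eta\|^2\le8\delta^2$ for every $g\in G$. On the other hand, $0$ lies in the closed convex hull of $\pi(G)\eta$, so $\inf_g\re(\eta,\pi(g)\eta)\le0$. Therefore $2\|\eta\|^2\le8\delta^2$.
\end{proof}

\begin{thm}\label{rigidity}
Let $\alpha$ be an E$_0$-semigroup of any type, and let $\Gamma$ be either $G(\alpha)$ or $\Gred(\alpha)$. If $G$ is fragmented and $\psi:G\to\Gamma$ is a continuous homomorphism, then $\psi(G)$ is contained in a closed subgroup of $\Gamma$ which is isomorphic to the unitary group of an injective von Neumann algebra.
\end{thm}

\begin{proof}
Let $E$ be the product system of $\alpha$. Suppose first that $\Gamma=\Aut(E)/\R$, and let $\widetilde G\subseteq\Aut(E)$ be the preimage of $\psi(G)$. Conjugation defines a representation of $G$ on the space $\HS(E_t)$ of Hilbert--Schmidt operators, and $\HS(E_{s+t})=\HS(E_s)\otimes\HS(E_t)$ equivariantly.

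Fix $t$ and a unit vector $\xi\in\HS(E_t)$. Let $V=\{g:\|g\xi-\xi\|<1/4\}$, and choose $r$ as in Definition~\ref{fragmented}. We apply Proposition~\ref{estimate} to $\HS(E_t)=\HS(E_{t/r})^{\otimes r}$. If $\HS(E_{t/r})$ had no nonzero invariant vectors, then we would have $N=r$ and hence $1\le1/2$. It follows that $\HS(E_t)^G\neq0$.

Let $F_t$ be the closed span of the finite-dimensional $\widetilde G$-invariant subspaces of $E_t$. If $W$ is such a subspace, then $G$ acts trivially on $B(W)$ by Lemma~\ref{nofinite}, so $\widetilde G$ acts on $W$ by scalars. The sum of two such subspaces is another one, so $\widetilde G$ acts on all of $F_t$ by scalars. By considering the eigenspaces of self-adjoint invariant operators, we see that $\HS(E_t)^G=\HS(F_t)$. In particular $F_t\ne0$, and Lemma~\ref{nofinite} gives $F_{s+t}=F_s\otimes F_t$. Thus $F$ is a subsystem.

By Remark~\ref{splitting}, $\psi$ lifts to a continuous homomorphism from $G$ to $\Aut_F(E)$. For this action we have $E_t^G=F_t$. Let $\xi\in E_t$ and $\delta>0$, and choose $r$ for the neighborhood $\{g:\|g\xi-\xi\|<\delta\}$. Proposition~\ref{estimate} gives $\|1_{[r,\infty)}(N_\cP)\xi\|\le2\delta$ for every partition $\cP$ of $[0,t]$. Hence the component of $\xi$ in $\{N_t=\infty\}$ has norm at most $2\delta$. So $F$ has finite defect, and the conclusion follows from Theorem~\ref{defect} and Remark~\ref{splitting}.

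If $\Gamma=\Aut(E)$, we apply the above to the composition of $\psi$ with the quotient map. The resulting lift differs from $\psi$ by a continuous homomorphism from $G$ to $\R$. This homomorphism is trivial, because the elements of finite order are dense in $G$.
\end{proof}

\begin{cor}\label{nonexamples}
Let $G$ be a nontrivial fragmented group whose center contains no circle group, for instance any nontrivial group in Proposition~\ref{examples}(ii)--(v). Then for every E$_0$-semigroup $\alpha$ and every $d\ge0$, neither $G(\alpha)$ nor $\Gred(\alpha)$ is isomorphic to $\R^d\times G$.
\end{cor}

\begin{proof}
Otherwise Theorem~\ref{rigidity} gives $G\subseteq U(\cR)\subseteq\R^d\times G$ for some $\cR\ne0$. The scalar unitaries of $\cR$ form a circle group which commutes with $G$. This circle lies in $G$, because $\R^d$ has no nontrivial compact subgroups.
\end{proof}

For example, the groups $\R^2\times PU(n)$ are gauge groups by \cite{JM}, whereas $\R^2\times PU(\ell^2)$ is not a gauge group.

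\section{Product systems obtained by attaching tails}

\begin{defn}
A \emph{tail} over a product system $E$ is a sequence $T=(T_k)_{k\ge0}$ of nonzero Hilbert spaces with unitary identifications
$$
T_{k-1}=E_{2^{-k}}\otimes T_k,\qquad k\ge1 .
$$
For $\theta\in\Aut(E)$, a \emph{$\theta$-intertwiner} is a sequence $w=(w_k)$ of unitaries $w_k\in U(T_k)$ such that $w_{k-1}=\theta_{2^{-k}}\otimes w_k$ for all $k\ge1$.
\end{defn}

Since $T_0=E_{1/2}\otimes\dots\otimes E_{2^{-k}}\otimes T_k$, every operator on $E_{2^{-k}}$ acts on $T_0$ through the $k$th factor. For $s>0$, put $T(s)=E_{s-2^{-k}}\otimes T_k$, where $2^{-k}\le s$. Up to the given identifications this does not depend on $k$, and
\begin{equation}\label{absorb}
E_r\otimes T(s)=T(r+s).
\end{equation}
One should think of $T(s)$ as occupying an interval of length $s$, with the factors $E_{2^{-k}}$ accumulating at its right endpoint. A $\theta$-intertwiner is the same thing as a family of unitaries $w(s)\in U(T(s))$ with $w(r+s)=\theta_r\otimes w(s)$. Define
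$$
E[T]_t=E_t\oplus\bigoplus_{n\ge1}\int^\oplus_{0<x_1<\dots<x_n<t}
T(x_1)\otimes T(x_2-x_1)\otimes\dots\otimes T(x_n-x_{n-1})\otimes E_{t-x_n}\,dx ,
$$
where $dx$ is Lebesgue measure. To multiply $E[T]_s$ by $E[T]_t$, we concatenate the two configurations of points, and we merge the last tensor factor of the first fiber with the first tensor factor of the second. For this we use either \eqref{absorb} or the multiplication of $E$. The resulting map is unitary, because almost every configuration in $(0,s+t)$ avoids $s$, and it is associative.

The spaces $T(s)$ form a measurable field, so the fibers above form a measurable field in $(t,x)$. Its square integrable measurable sections define a measurable structure on $E[T]$, for which the multiplication is measurable by Fubini's theorem. Thus $E[T]$ is a product system which contains $E$ as a subsystem.

A $\theta$-intertwiner $w$ defines an automorphism $\theta[w]$ of $E[T]$. It extends $\theta$, and it acts on the fiber over $x$ by $w(x_1)\otimes\dots\otimes w(x_n-x_{n-1})\otimes\theta_{t-x_n}$.

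\begin{prop}\label{auto-tail}
Every automorphism $\Theta$ of $E[T]$ which maps $E$ onto itself has the form $\theta[w]$, for a unique $\theta\in\Aut(E)$ and a unique $\theta$-intertwiner $w$.
\end{prop}

\begin{proof}
Uniqueness is clear. Let $\theta$ be the restriction of $\Theta$ to $E$. For the subsystem $E\subseteq E[T]$, the projection $P_I$ is multiplication by the indicator of the configurations which avoid $I$. Hence $E$ has finite defect, and
$$
D_t=\int^\oplus_{(0,t)}T(x)\otimes E_{t-x}\,dx .
$$
Since $\Theta_t$ commutes with every $P_I$, it preserves $D_t$ and acts there by a measurable field of unitaries $a_t(x)$. Multiplicativity gives, for all $r,s\ge0$ and $t>0$,
\begin{equation}\label{fields}
a_{r+t+s}(r+x)=\theta_r\otimes a_t(x)\otimes\theta_s\qquad\text{for almost every }x\in(0,t).
\end{equation}

Thus, for almost every $x\in(0,1)$ and all rational $t\in(x,1)$, the operator $a_1(x)(1\otimes\theta_{1-x})^*$ commutes with $1\otimes B(E_{1-t})$. By Lemma~\ref{continuity}(i), these algebras generate $1\otimes B(E_{1-x})$. So $a_1(x)=v(x)\otimes\theta_{1-x}$ for a measurable field of unitaries $v(x)\in U(T(x))$. By \eqref{fields}, we have $a_t(x)=v(x)\otimes\theta_{t-x}$ almost everywhere for each $t\le1$. Using \eqref{fields} once more, we get $v(r+x)=\theta_r\otimes v(x)$ for each $r\in(0,1)$ and almost every $x<1-r$.

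By Fubini's theorem, there is a sequence $x_j\downarrow0$ such that $v(y)=\theta_{y-x_j}\otimes v(x_j)$ for almost every $y\in(x_j,1)$. Comparing two of these identities at a common $y$, we obtain $v(x_i)=\theta_{x_i-x_j}\otimes v(x_j)$ for $i<j$. Hence
$$
w(s)=\theta_{s-x_j}\otimes v(x_j),\qquad x_j<s,
$$
does not depend on $j$. It is a $\theta$-intertwiner, and $w=v$ almost everywhere on $(0,1)$. The automorphism $\theta[w]^{-1}\Theta$ is the identity on $E$ and on $D_1$, so it is trivial by Theorem~\ref{defect}.
\end{proof}

We now impose a condition on the tail which forces every automorphism to preserve $E$, and which prevents new units from appearing.

\emph{For the rest of the paper we fix a product system $E^0$ of type II$_0$ with normalized unit $\Omega$. All product systems contain $E^0$ as a subsystem, and $P_I$ and $Q_I$ refer to the subsystem $\C\Omega$.} Such systems $E^0$ exist by \cite{tsirelson-noniso} or \cite{powers-CPflows}.

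On $E_1$, let
$$
\Lambda_m=2^{-m}\sum_IQ_I,
$$
where the sum runs over the dyadic intervals of length $2^{-m}$ in $[0,1]$. These commuting operators decrease with $m$, and they tend strongly to $0$ by Lemma~\ref{continuity}(ii). Given a sequence of integers $\mm=(m_k)_{k\ge1}$ with $m_k\ge2k+2$, put
$$
Z_k^{\mm}=1_{[2^{-k-2},\infty)}(\Lambda_{m_k}).
$$
We say that $\mm$ is \emph{fast} for $E$ if $Z^{\mm}_k\to0$ strongly on $E_1$. Fast sequences exist because $E_1$ is separable. Increasing the terms of $\mm$ decreases the projections $Z_k^{\mm}$, so it preserves this property.

\begin{defn}
A sequence of \emph{markers} for $\mm$ is a sequence of vectors $\beta_k\in E^0_{2^{-k-1}}$, where $\beta_k$ is a tensor product of $2^{m_k-k}$ unit vectors of $E^0_{2^{-m_k-1}}\ominus\C\Omega$. Let $b_k$ be the projection of $E_{2^{-k}}$ onto $\beta_k\otimes E_{2^{-k-1}}$. A tail $T$ over $E$ is \emph{$\mm$-marked} if, for some sequence of markers, $b_k\to1$ strongly on $T_0$.
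\end{defn}

\begin{prop}\label{tower}
Let $E^{(0)}\subseteq E^{(1)}\subseteq\cdots$ be a finite or infinite sequence of product systems, where $E^{(0)}$ has type II$_0$ and $E^{(j+1)}=E^{(j)}[T^j]$. Suppose that $T^j$ is $\mm^j$-marked, that $\mm^j$ is fast for $E^{(j)}$, and that $\mm^j\le\mm^{j+1}$ termwise. Let $E$ be the product system whose fibers are the completions of the spaces $\bigcup_jE^{(j)}_t$. Then $E$ has type II$_0$, and every automorphism of $E$ maps each $E^{(j)}$ onto itself.
\end{prop}

\begin{proof}
We first show that $Z_k^{\mm}\to1$ strongly on $E^{(j+1)}_1\ominus E^{(j)}_1$, where $\mm=\mm^j$. The projections $P_I$ act fiberwise on this direct integral, so by dominated convergence it suffices to work in the fiber over one configuration $(x_1,\dots,x_n)$. For large $k$ the projection $b_k$ acts on the factor $T^j(x_1)$, and $b_k\to1$ strongly there. On the range of $b_k$, a time interval $J$ of length $2^{-k-1}$ carries the vector $\beta_k$. Every interval $I\subseteq J$ of length $2^{-m_k}$ contains the interval occupied by one of the factors of $\beta_k$, so $Q_I\ge b_k$. At least $2^{m_k-k-1}-1\ge2^{m_k-k-2}$ of these intervals are dyadic. Therefore $Z_k^{\mm}\ge b_k$ in this fiber, and the assertion follows.

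For $i\ge j$ we have $Z_k^{\mm^j}\ge Z_k^{\mm^i}$. Consequently, as $k\to\infty$,
\begin{equation}\label{detect}
Z_k^{\mm^j}\ \text{converges strongly on $E_1$ to the projection onto }E_1\ominus E_1^{(j)} .
\end{equation}

Let $v$ be a normalized unit of $E$. The function $t\mapsto|(\Omega_t,v_t)|^2$ is multiplicative, and it tends to $1$ at $0$ by Lemma~\ref{continuity}(ii). It therefore equals $e^{-ct}$ for some $c\ge0$, and $(v_1,\Lambda_mv_1)\le c2^{-m}$. Since $m^0_k\ge2k+2$, we get $\|Z_k^{\mm^0}v_1\|^2\le c2^{-k}$. By \eqref{detect}, $v_1$ lies in $E_1^{(0)}$, and factoring $v_1=v_t\otimes v_{1-t}$ shows that $v$ is a unit of $E^{(0)}$. Thus $E$ has type II$_0$.

It follows that every automorphism $\Theta$ of $E$ commutes with all the $P_I$. By \eqref{detect}, $\Theta_1$ maps $E_1^{(j)}$ onto itself. For $t<1$, a vector $\xi\in E_t$ lies in $E_t^{(j)}$ if and only if $\xi\otimes\Omega_{1-t}\in E_1^{(j)}$. So $\Theta_t$ maps $E^{(j)}_t$ onto itself for $t\le1$, and hence for all $t$.
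\end{proof}

\section{Realization of gauge groups}

\begin{defn}
A Polish group $G$ satisfies \emph{condition} (Q) if every neighborhood of the identity contains a closed subgroup $H$ such that $G/H$ carries a $G$-quasi-invariant Borel probability measure.
\end{defn}

\begin{remark}\label{Qexamples}
Locally compact Polish groups satisfy (Q) with $H$ trivial, and closed subgroups of the group $S_\infty$ of permutations of $\mathbb{N}$ satisfy it with $H$ open. More generally, let $G$ be the isometry group of a locally compact separable metric space. Kwiatkowska and Solecki \cite{KS} proved that every neighborhood of the identity contains a closed subgroup $H$ such that $G/H$ is locally compact and the normalizer $N(H)$ is open. Then $G/H$ is a countable disjoint union of translates of the locally compact group $N(H)/H$. The translates of its left Haar measure add up to a $\sigma$-finite invariant measure, so $G$ satisfies (Q).
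\end{remark}

A quasi-invariant probability measure on $G/H$ charges every nonempty open set, because countably many translates of such a set cover $G/H$. Its Radon--Nikodym derivatives can be chosen jointly Borel, by the martingale convergence theorem. Hence the associated homomorphism from $G$ to $U(L^2(G/H))$ is Borel, and therefore continuous.

We call $E$ a \emph{$G$-system} if it is equipped with a continuous homomorphism from $G$ to $\Aut_{E^0}(E)$. We use the same letter for $g\in G$ and for the automorphism which it defines. A tail $T$ over a $G$-system is \emph{covariant} if it is equipped with representations $g\mapsto w_k(g)$ of $G$ on the spaces $T_k$ such that $w(g)$ is a $g$-intertwiner. In that case $g\mapsto g[w(g)]$ makes $E[T]$ into a $G$-system.

We want a covariant tail which obstructs the automorphisms that do not come from $G$. To test an automorphism on a vector $\eta\in E_n$, we would like the tail to contain infinitely many copies of $\eta$, but it has only finite length. The next lemma shows that the test can be carried out in an arbitrarily short interval.

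\begin{lem}\label{compress}
Let $\eta\in E_n\ominus\C\Omega$ be a unit vector, and let $t,\delta>0$. There exist a unit vector $\xi\in E_t$ and a contraction $y\in B(E_t)$ such that
$$
\big|2(\theta\xi,y\,\theta\xi)-(\eta,\theta\eta)\big|\le\delta\qquad\text{for all }\theta\in\Aut_\Omega(E),
$$
and such that $\xi$ is fixed by every element of $\Aut_{E^0}(E)$ which fixes $\eta$.
\end{lem}

\begin{proof}
Divide $[0,n]$ into intervals of equal length $\ell$. For a set $S$ of these intervals, put $\eta_S=\prod_{I\in S}Q_I\prod_{I\notin S}P_I\,\eta$. Then $\eta=\sum_S\eta_S$ is an orthogonal decomposition, and $\eta_\emptyset=0$. Since each $\theta\in\Aut_\Omega(E)$ commutes with the $P_I$, we have $(\eta,\theta\eta)=\sum_S(\eta_S,\theta\eta_S)$. By Lemma~\ref{continuity}(ii),
$$
\sum_S\ell\,|S|\,\|\eta_S\|^2=\ell\sum_I\|Q_I\eta\|^2\longrightarrow0\qquad(\ell\to0).
$$
Let $\cS=\{S:\eta_S\ne0,\ \ell|S|\le t/2\}$, and fix $\ell$ so small that $\varepsilon=\sum_{S\notin\cS}\|\eta_S\|^2$ is less than $\min(1,\delta/2)$. For $S\in\cS$, put $p_S=\|\eta_S\|^2/(1-\varepsilon)$.

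Delete from $\eta_S$ the factors $\Omega$ which occupy the intervals outside $S$, append the factor $\Omega_{t/2-\ell|S|}$, and normalize. We obtain a unit vector $e_S\in E_{t/2}\ominus\C\Omega$ such that $(\eta_S,\theta\eta_S)=\|\eta_S\|^2(e_S,\theta e_S)$ for all $\theta\in\Aut_\Omega(E)$. Thus
\begin{equation}\label{mixture}
\Big|\sum_{S\in\cS}p_S(e_S,\theta e_S)-(\eta,\theta\eta)\Big|\le2\varepsilon\le\delta .
\end{equation}

We use the other half of the interval to record $S$. Divide $[0,t/2]$ into intervals $J_S$ indexed by $S\in\cS$, and let $z_S=Q_{J_S}\prod_{S'\ne S}P_{J_{S'}}$. These projections are mutually orthogonal, and they commute with $\Aut_\Omega(E)$. Choose unit vectors $\zeta_S\in z_SE^0_{t/2}$, let $y_S$ be the rank one operator $v\mapsto(e_S,v)\Omega$ on $E_{t/2}$, and put
$$
\xi=\sum_{S\in\cS}\sqrt{p_S/2}\;(\Omega+e_S)\otimes\zeta_S,\qquad y=\sum_{S\in\cS}y_S\otimes z_S .
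$$
Then $2(\theta\xi,y\,\theta\xi)=\sum_Sp_S(e_S,\theta e_S)$, and the estimate follows from \eqref{mixture}. An element of $\Aut_{E^0}(E)$ which fixes $\eta$ fixes every $\eta_S$, $e_S$ and $\zeta_S$, so it fixes $\xi$.
\end{proof}

\begin{prop}\label{test}
Let $E$ be a $G$-system, and let $H$ be a closed subgroup of $G$ such that $G/H$ has a quasi-invariant probability measure $\mu$. Let $\eta\in E_n\ominus\C\Omega$ be a unit vector fixed by $H$. Then for every $\mm$ there is an $\mm$-marked covariant tail $T$ with the following property: if $\theta\in\Aut_\Omega(E)$ and $T$ has a $\theta$-intertwiner, then $\theta\eta$ lies in the closure of $G\eta$.
\end{prop}

\begin{proof}
Choose markers $\beta_k$ for $\mm$. Let $\xi_k$ and $y_k$ be given by Lemma~\ref{compress} with $t=2^{-k-1}$ and $\delta=1/k$. Since $H$ fixes $\xi_k$, the formula
$$
\xi_k(gH)=\beta_k\otimes g\xi_k\in E_{2^{-k}}
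$$
defines a continuous $G$-equivariant function on $G/H$. Let $T_k(x)$ be the infinite tensor product of the spaces $E_{2^{-l}}$, $l>k$, with respect to the reference vectors $\xi_l(x)$. These spaces form a measurable field, generated by the elementary tensors which have finitely many constant factors followed by the reference vectors. Put
$$
T_k=\int^\oplus_{G/H}T_k(x)\,d\mu(x).
$$
This is a tail. It is $\mm$-marked, since $b_k\to1$ strongly in every fiber of $T_0$. The unitary $\bigotimes_{l>k}g$ maps $T_k(x)$ onto $T_k(gx)$. After multiplication by the square root of the Radon--Nikodym derivative, these maps define a Borel homomorphism $g\mapsto w_k(g)\in U(T_k)$, which is then continuous. So $T$ is covariant.

Let $(c_k)$ be a bounded sequence with $c_k\in B(E_{2^{-k}})$. For every $\zeta\in T_0$,
$$
(\zeta,c_k\zeta)-\int(\xi_k(x),c_k\xi_k(x))\,\|\zeta(x)\|^2\,d\mu(x)\longrightarrow0 .
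$$
Indeed, the corresponding difference in a single fiber is eventually zero for vectors which agree with the reference sequence beyond some index. The general case follows by approximation and dominated convergence.

Let $u_k=1\otimes y_k\in B(E_{2^{-k}})$, and take $c_k=\theta^*u_k\theta$ with $\theta\in\Aut_\Omega(E)$. Applying the estimate of Lemma~\ref{compress} to the automorphisms $\theta g$, we obtain
\begin{equation}\label{limit}
\lim_{k\to\infty}2(\zeta,\theta^*u_k\theta\,\zeta)=\int(\eta,\theta g\eta)\,\|\zeta(gH)\|^2\,d\mu(gH).
\end{equation}

Suppose now that $w$ is a $\theta$-intertwiner, so that $w_0^*u_kw_0=\theta^*u_k\theta$ on $T_0$. Given $\varepsilon>0$, choose a unit vector $\zeta'\in T_0$ supported on the nonempty open set $\{gH:\re(\eta,g\eta)>1-\varepsilon\}$, and let $\zeta=w_0^*\zeta'$. We use \eqref{limit} for the pairs $(\theta,\zeta)$ and $(\id,\zeta')$. The left sides agree, so
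$$
\int\re(\eta,\theta g\eta)\,\|\zeta(gH)\|^2\,d\mu=\int\re(\eta,g\eta)\,\|\zeta'(gH)\|^2\,d\mu>1-\varepsilon .
$$
Hence $\|\theta^{-1}\eta-g\eta\|^2<2\varepsilon$ for some $g\in G$. Since $w^*$ is a $\theta^{-1}$-intertwiner, the same holds with $\theta$ in place of $\theta^{-1}$.
\end{proof}

Attaching a tail creates new automorphisms, namely the $\id$-intertwiners. We remove them by attaching further tails, and in the limit only $G$ survives.

\begin{prop}\label{realizeG}
If $G$ satisfies (Q), then there is a $G$-system $E$ of type II$_0$ such that the map $G\to\Aut_\Omega(E)$ is an isomorphism.
\end{prop}

\begin{proof}
Choose subgroups $H_i$ as in (Q) so that every neighborhood of the identity contains one of them. Let $\pi$ be the representation of $G$ on $K=\bigoplus_iL^2(G/H_i)$. Suppose that $V$ is a symmetric open neighborhood of the identity, that $H_i\subseteq V$, and that $C$ is the image of $V$ in $G/H_i$. Then $1_C\ne0$, and $(1_C,\pi(g)1_C)\ne0$ implies $gC\cap C\ne\emptyset$, so that $g\in V^3$. Hence $\pi$ is a homeomorphism onto its image.

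We construct $G$-systems $E^{j+1}=E^j[T^j]$ recursively, starting with the trivial action on $E^0$. At each stage we choose $\mm^j$ fast for $E^j$, with $\mm^j\ge\mm^{j-1}$ if $j\ge1$, and we take $T^j$ covariant and $\mm^j$-marked. For $j=0$, choose markers $\beta_l$ and let
$$
T^0_k=\Big(\bigotimes_{l>k}E^0_{2^{-l}}\Big)\otimes K,\qquad w_k(g)=1\otimes\pi(g),
$$
where the reference vectors are $\beta_l\otimes\Omega$. The representation of $G$ on $E^1_1$ then contains $\pi$.

The unit vectors of $E^j_n\ominus\C\Omega$ which are fixed by some $H_i$ are dense in its unit sphere. Indeed, if $H_i$ moves a vector by at most $\varepsilon$, then that vector is within $\varepsilon$ of its projection onto the $H_i$-invariant vectors. Once $E^j$ has been constructed, we choose a countable dense set of such unit vectors for each positive integer $n$. For $j\ge1$ we take $T^j$ from Proposition~\ref{test}, applied to one of the vectors chosen so far. By a diagonal enumeration, we arrange that every chosen vector is treated at some stage.

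Let $E$ be the completed union of the $E^j$. It is a $G$-system, and it has type II$_0$ by Proposition~\ref{tower}. The representation of $G$ on $E_1$ contains $\pi$, so it is a homeomorphism onto a subgroup of $U(E_1)$, which is therefore closed. It remains to show that every $\Theta\in\Aut_\Omega(E)$ comes from $G$.

By Proposition~\ref{tower}, $\Theta$ preserves $E^j$ and $E^{j+1}$. By Proposition~\ref{auto-tail}, the tail $T^j$ has an intertwiner for the restriction of $\Theta$ to $E^j$. Proposition~\ref{test} now gives $\Theta\eta\in\overline{G\eta}$ for every chosen vector $\eta$. The distance from $\Theta\eta$ to $G\eta$ is a Lipschitz function of $\eta$, so $\Theta\eta\in\overline{G\eta}$ for all $n$ and all $\eta\in E_n\ominus\C\Omega$.

Given $\eta_1,\dots,\eta_n\in E_1\ominus\C\Omega$, we apply this to
$$
\eta=\sum_{i=1}^n\Omega_{i-1}\otimes\eta_i\otimes\Omega_{n-i}.
$$
Since $\|\Theta\eta-g\eta\|^2=\sum_i\|\Theta\eta_i-g\eta_i\|^2$, we conclude that $\Theta_1$ lies in the closure of the image of $G$ in $U(E_1)$. Thus $\Theta_1=g_1$ for some $g\in G$. Evaluating on vectors $\xi\otimes\Omega_{1-t}$ gives $\Theta_t=g_t$ for $t\le1$, and so $\Theta=g$.
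\end{proof}

One more tail will produce the unitary group of an injective algebra.

\begin{prop}\label{injective-tail}
Let $E$ be a $G$-system and let $M$ be a nonzero injective von Neumann algebra. For every $\mm$ there is an $\mm$-marked covariant tail $T$ with the following properties. The commutant in $B(T_0)$ of the factors $B(E_{2^{-k}})$, $k\ge1$, is isomorphic to $M$, and it commutes with $w_0(G)$.
\end{prop}

\begin{proof}
Represent $M$ on a Hilbert space $K_0$ with infinite multiplicity, so that $M'$ is properly infinite and injective. By Theorem~\ref{EW}, there are factorizations $K_{k-1}=\C^2\otimes K_k$ such that the algebras $M_2(\C)^{\otimes l}\otimes1$ on $K_0=(\C^2)^{\otimes l}\otimes K_l$ generate $M'$. Thus $M$ consists of the operators $a$ on $K_0$ which, for every $l$, have the form $1\otimes a_l$ with $a_l\in B(K_l)$.

Choose markers $\beta_k$ and isometries $\iota_k:\C^2\to\beta_k\otimes E^0_{2^{-k-1}}\subseteq E_{2^{-k}}$. Let $T_k$ be the inductive limit, as $l\to\infty$, of the spaces
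$$
W_{k,l}=E_{2^{-k-1}}\otimes\dots\otimes E_{2^{-l}}\otimes K_l
$$
under the isometries $1\otimes\iota_{l+1}\otimes1$. This is a tail. It is $\mm$-marked, because $b_k$ is the identity on $W_{0,l}$ for $k>l$. Since $G$ fixes the range of every $\iota_l$, the unitaries $g\otimes\dots\otimes g\otimes1$ on the spaces $W_{k,l}$ are compatible, and they make $T$ covariant.

Let $\cA$ be the von Neumann algebra on $T_0$ generated by the factors $B(E_{2^{-k}})$. For $a\in M$, the operators $1\otimes a_l$ on the spaces $W_{0,l}$ are compatible. They define a faithful normal representation $\rho:M\to\cA'$ which commutes with $w_0(G)$, and $\rho(a)$ restricts to $a$ on $K_0=W_{0,0}$.

The projections $\iota_1\iota_1^*\otimes\dots\otimes\iota_l\iota_l^*\in\cA$ decrease to the projection $e$ onto $K_0$, as one sees by evaluating them on each space $W_{0,l'}$. So $e\in\cA$. Moreover $e\cA e$ contains all the algebras $M_2(\C)^{\otimes l}\otimes1$, and $\cA K_0$ spans a dense subspace of $T_0$. If $c\in\cA'$, then $c$ leaves $K_0$ invariant, and its restriction $a$ commutes with $M'$. Thus $a\in M$, and $c-\rho(a)$ is an element of $\cA'$ which vanishes on $K_0$. Hence $c=\rho(a)$.
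\end{proof}

\begin{thm}\label{realization}
Let $G$ be a Polish group satisfying (Q), for instance the isometry group of a locally compact separable metric space, and let $M$ be an injective von Neumann algebra, possibly zero. Then there is an E$_0$-semigroup $\alpha$ of type II$_0$ such that
$$
\Gred(\alpha)\simeq G\times U(M),\qquad G(\alpha)\simeq\R\times G\times U(M).
$$
Its product system can be chosen to contain any given product system of type II$_0$.
\end{thm}

\begin{proof}
Take the given system as $E^0$, and let $E$ be as in Proposition~\ref{realizeG}. By Theorem~\ref{arveson} and Remark~\ref{splitting}, this settles the case $M=0$. Otherwise let $\mm$ be fast for $E$, and let $T$ be given by Proposition~\ref{injective-tail}. By Propositions~\ref{tower} and~\ref{auto-tail}, $E[T]$ has type II$_0$, and $\Aut_\Omega(E[T])$ consists of the automorphisms $g[w]$, where $g\in G$ and $w$ is a $g$-intertwiner.

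Each such $w$ is uniquely the product of $w(g)$ and an $\id$-intertwiner. The $\id$-intertwiners correspond to the unitaries of $T_0$ which commute with all the factors $B(E_{2^{-k}})$. They therefore form a copy of $U(M)$ which commutes with $w(G)$. Hence $(g,a)\mapsto g[w(g)a]$ is a continuous bijective homomorphism from $G\times U(M)$ onto $\Aut_\Omega(E[T])$. We conclude again by Theorem~\ref{arveson} and Remark~\ref{splitting}.
\end{proof}

Combining this with Theorem~\ref{rigidity}, we arrive at the main result.

\begin{thm}\label{main}
Let $M$ be a von Neumann algebra with separable predual. The following are equivalent:
\begin{enumerate}[(i)]
\item $M$ is injective.
\item $U(M)\simeq\Gred(\alpha)$ for some E$_0$-semigroup $\alpha$ of type II$_0$.
\item $U(M)\simeq\Gred(\alpha)$ for some E$_0$-semigroup $\alpha$.
\item $\R\times U(M)\simeq G(\alpha)$ for some E$_0$-semigroup $\alpha$.
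\item $U(M)$ is isomorphic to a direct factor of the topological group $G(\alpha)$ or $\Gred(\alpha)$, for some E$_0$-semigroup $\alpha$.
\end{enumerate}
Furthermore, a fragmented Polish group is the reduced gauge group of an E$_0$-semigroup if and only if it is isomorphic to the unitary group of an injective von Neumann algebra.
\end{thm}

\begin{proof}
By Theorem~\ref{realization} with $G$ trivial, (i) implies (ii), (iii) and (iv). Each of these implies (v).

Assume (v). Write $M=M_0\oplus M_1$, where $M_1$ is a direct sum of matrix algebras and $M_0$ has no nonzero finite-dimensional direct summand. Then $U(M_0)$ is also a direct factor, and it is fragmented by Proposition~\ref{examples}. By Theorem~\ref{rigidity}, it is contained in a subgroup isomorphic to $U(\cR)$ with $\cR$ injective. The projection onto the direct factor $U(M_0)$ maps this subgroup continuously onto $U(M_0)$. By Theorem~\ref{harpe}, $U(\cR)$ is amenable. Hence so is $U(M_0)$, and the same theorem shows that $M_0$ is injective. Since $M_1$ is injective, (i) follows.

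For the last statement, necessity is Theorem~\ref{rigidity} applied to an isomorphism onto $\Gred(\alpha)$, and sufficiency is the implication from (i) to (iii).
\end{proof}

\end{document}
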